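\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HH}{\operatorname{HH}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{theoremintr}{Theorem}[section]
\newtheorem{corollaryintr}[theoremintr]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
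\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{\bf Full exceptional collections\\ and regular differential forms in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that over an algebraically closed field of characteristic two a smooth projective variety with a full exceptional collection may carry nonzero regular $3$-forms. In particular, such a variety need not be separably rationally connected, and its Hodge cohomology need not be concentrated on the diagonal. Examples exist in every dimension at least seven. The main ingredient is a bundle of quasilinear quadrics over the fourth power of a supersingular elliptic curve, whose inseparability creates differential forms that contribute nothing to Hochschild homology.
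\end{abstract}

\tableofcontents

\section{Introduction}

A smooth projective variety $X$ over a field $k$ has a full exceptional collection if its bounded derived category is glued from copies of the derived category of a point,
\[
\D^b(X)=\langle \D^b(k),\D^b(k),\dots,\D^b(k)\rangle.
\]
Projective spaces have this property \cite{Bei78}, and it passes to projective bundles and to blow-ups along centers that also have it \cite{Orl93}. Over the complex numbers it is very restrictive. The Hochschild homology of $X$ is concentrated in degree zero, so the Hochschild--Kostant--Rosenberg theorem gives $H^q(X,\Omega^p_X)=0$ for $p\neq q$; see \cite{BH13} for the parallel statement about tilting objects. Orlov conjectured that $X$ must even be rational. Lin, Zhang and Zhang \cite{LZZ26} recently disproved this with a unirational complex fourfold whose Brauer group is nontrivial. They proposed a weaker conjecture in its place: a complex variety with a full exceptional collection is rationally connected \cite[Conjecture~1.10]{LZZ26}.

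In positive characteristic the role of rational connectedness is played by separable rational connectedness, which follows from rationality and forces all regular differential forms of positive degree to vanish \cite[IV.3]{Kol96}. This raises two questions about a variety $X$ with a full exceptional collection over an arbitrary algebraically closed field. Is $X$ separably rationally connected? Is its Hodge cohomology concentrated on the diagonal? The first question has a positive answer for surfaces with a full exceptional collection of line bundles, which are rational by \cite[Theorem~A.1]{LZ26}. The second has a positive answer if $\operatorname{char}k\ge\dim X$, because then the Hochschild--Kostant--Rosenberg spectral sequence degenerates \cite{AV20}. Antieau, Bhatt and Mathew \cite{ABM21} showed, by approximating classifying stacks, that it need not degenerate in general. To our knowledge both questions were open. The construction of \cite{LZZ26} cannot answer the first one negatively, since a quotient of a rational variety by a finite group is separably unirational.

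In this paper we show that in characteristic two both answers are negative.

\begin{theoremintr}[Theorem~\ref{thm:main}]\label{thm:main_intr}
Let $k$ be an algebraically closed field of characteristic $2$. Then there exists a smooth projective variety $X$ of dimension $7$ over $k$ such that the following holds:
\begin{enumerate}
\item $\D^b(X)$ has a full exceptional collection,
\item $\dim H^0(X,\Omega^3_X)\ge 4$,
\item there is a dominant purely inseparable rational map $\PP^7\dashrightarrow X$.
\end{enumerate}
\end{theoremintr}

\begin{corollaryintr}[Corollary~\ref{cor:main}]
For every $d\ge 7$ there exists a smooth projective variety of dimension $d$ over $k$ which has a full exceptional collection and is not separably rationally connected. It has $h^{3,0}\neq0$, and its Hochschild--Kostant--Rosenberg spectral sequence does not degenerate.
\end{corollaryintr}

\noindent We do not obtain examples in odd characteristic, and we do not decide the conjecture of \cite{LZZ26} over $\mathbb C$. By item~3 two general points of $X$ are joined by a rational curve, so it is precisely separability that fails.

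The variety $X$ is a resolution of $Y_4/(\Z/3)^2$. Here $Y_n\to E^n$ is a quadric bundle over a power of the supersingular elliptic curve $E$, given by
\[
z_0^2+t_1z_1^2+\dots+t_nz_n^2=0
\]
in terms of \'etale coordinates $t_i$ on the factors. Its derived category consists of $n$ copies of the derived category of a power of an elliptic curve (Proposition~\ref{prop:quadric}). This is a case of Kuznetsov's theorem on quadric fibrations \cite{Kuz08}, extended to all characteristics in \cite{ABB14}, for which we include a short direct proof. On the other hand, differentiating the equation gives a relation $\sum z_i^2\,dt_i=0$, and hence regular forms that do not come from the base. The idea of extracting forms from an inseparable equation in this way is due to Koll\'ar \cite{Kol95}. The group $(\Z/3)^2$ is large enough for $E^4$ to have an equivariant full exceptional collection, and small enough to fix some of the new forms.

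As in \cite{LZZ26}, we then carry the equivariant collection to a resolution of the quotient by a McKay correspondence. We need the following version of it.

\begin{theoremintr}[Theorem~\ref{thm:cyclic}]
Let $G$ be an elementary abelian $3$-group acting on a smooth projective variety $Y$ over an algebraically closed field of characteristic different from $3$. Let $\sigma\in G$ act nontrivially and put $\bar G=G/\langle\sigma\rangle$. Suppose that every component of $Y^\sigma$ either has codimension at least $3$, or has codimension $2$ and two distinct normal eigenvalues. If $\D^b_G(Y)$ and $\D^b_{\bar G}(Y^\sigma)$ have full exceptional collections, then so does $\D^b_{\bar G}(R_\sigma Y)$ for an explicit resolution $R_\sigma Y$ of $Y/\langle\sigma\rangle$.
\end{theoremintr}

\noindent When $\sigma$ acts on the normal bundles by scalars this is essentially the theorem of Krug, Ploog and Sosna \cite{KPS18}, and Kawamata \cite{Kaw16} has closely related results for toroidal quotients in characteristic zero. Since we work equivariantly and in positive characteristic, we give a complete proof by mutations in Section~\ref{sec:quotients}. The example is constructed in Section~\ref{sec:example}.

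We use the following conventions and notation.
\begin{itemize}\itemsep0pt
\item The base field $k$ is algebraically closed. Varieties are irreducible, while fixed loci may be disconnected.
\item Finite groups have order invertible in $k$. Thus taking invariants is exact, and fixed loci on smooth varieties are smooth.
\item Functors between derived categories are derived, unless we say otherwise.
\item In a semiorthogonal decomposition (SOD) there are no nonzero morphisms from right to left.
\end{itemize}

\begin{tabular}{l|l}
$\D^b_G(Y)$ & the bounded derived category of $G$-equivariant coherent sheaves on $Y$\\
$Y^g$ & the fixed locus of $g\in G$\\
$\PP(N)$ & the bundle of lines in a vector bundle $N$, with $\Oc(-1)\subseteq N$\\
${}^\perp\K$ & the subcategory of objects $F$ with $\Hom(F,K)=0$ for all $K\in\K$\\
$\zeta$ & a primitive cube root of unity in $k$
\end{tabular}

\section{SODs for resolutions of quotients of order three}\label{sec:quotients}

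\subsection{Recollection on equivariant decompositions}

In this section we collect the standard facts about semiorthogonal decompositions that are used below.

Throughout the section $G$ is a finite group acting on a smooth projective variety $Y$. The category $\D^b_G(Y)$ has the Serre functor $-\otimes\omega_Y[\dim Y]$. It is saturated, so all components of its semiorthogonal decompositions are admissible \cite{BK89,BVdB03}.

\begin{lemma}[cf. \cite{Ela12}]\label{lem:descent}
Let $Z_1,\dots,Z_r$ be smooth projective $G$-schemes and $\Phi_i\colon\D^b(Z_i)\to\D^b(Y)$ be Fourier--Mukai functors with $G$-equivariant kernels. Suppose that they are fully faithful and that their images form a semiorthogonal decomposition. Then the same holds for the induced functors $\D^b_G(Z_i)\to\D^b_G(Y)$.
\end{lemma}
\begin{proof}
Let $\Phi_i^!$ be the right adjoints. The assertion says that the units $\mathrm{id}\to\Phi_i^!\Phi_i$ are isomorphisms, that $\Phi_j^!\Phi_i=0$ for $j>i$, and that an object killed by all $\Phi_i^!$ is zero. All these functors and units are compatible with forgetting the equivariant structure, which is conservative.
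\end{proof}

In particular, the projective bundle and blow-up formulas of \cite{Orl93} hold equivariantly.

\begin{lemma}\label{lem:moves}
Let $\D^b_G(Y)=\langle\B_1,\B_2,\dots,\B_r,\C\rangle$ be a semiorthogonal decomposition. Then the following holds.
\begin{enumerate}
\item There is a semiorthogonal decomposition $\D^b_G(Y)=\langle\B_2,\dots,\B_r,\B_1\otimes\omega_Y^{-1},\C'\rangle$ with $\C'\cong\C$.
\item If $\K$ is generated by some of the components, then ${}^\perp\K$ has a semiorthogonal decomposition whose components are equivalent to the remaining ones.
\end{enumerate}
\end{lemma}
\begin{proof}
Mutation of one component through an adjacent one is an equivalence \cite{BK89}. For the first claim, move $\B_1$ to the right end by Serre duality and mutate $\C$ to the right through it. For the second claim, mutate the remaining components to the right through the chosen ones.
\end{proof}

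We refer to the first operation as \emph{rotating} $\B_1$.

\subsection{Scalar actions}\label{sec:scalar}

In this section we compare the equivariant derived category with the derived category of a resolution of the quotient when the action on the normal bundle of the fixed locus is by scalars.

Here and in Section~\ref{sec:general} we assume $\operatorname{char}k\neq3$. The group $G$ is an elementary abelian $3$-group acting on a smooth projective variety $Y$, the element $\sigma\in G$ acts nontrivially, and $\bar G:=G/\langle\sigma\rangle$.

\begin{definition}\label{def:type}
If $\sigma$ acts trivially on a $G$-scheme $Z$, then
\[
\D^b_G(Z)=\bigoplus_{u\in\Z/3}\D^b_G(Z)_u,
\]
where $\sigma$ acts by $\zeta^u$ on the objects of \emph{weight} $u$. Every character of $\langle\sigma\rangle$ extends to $G$, so each summand is equivalent to $\D^b_{\bar G}(Z)$.

A \emph{stratum} $Z\subseteq Y^\sigma$ is the union of a $G$-orbit of connected components. Its normal bundle splits as $N=N_1\oplus N_2$ with $N_u$ of weight $u$. Whenever we work over a given stratum, we choose $\zeta$ so that $a:=\rk N_1\ge b:=\rk N_2$. We call $(a,b)$ the \emph{type} of $Z$ and put $c:=a+b$. The stratum is \emph{scalar} if $b=0$.
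\end{definition}

\begin{definition}\label{def:blocks}
Let $\beta\colon Y'\to Y$ be the blow-up of a union of strata with $c\ge2$. For one of these strata $Z$ let $i\colon D=\PP(N)\to Y'$ be the exceptional divisor and $p\colon D\to Z$ be the projection. For $j\in\Z$ and $u\in\Z/3$ define the \emph{block}
\[
\B(j,u):=i_*\bigl(p^*\D^b_G(Z)_{u+j}\otimes\Oc(j)\bigr)\subseteq\D^b_G(Y').
\]
The bundle $\Oc(-1)=\Oc(D)|_D$ has weight $1$ along $\PP(N_1)$, so $u$ is the weight along $\PP(N_1)$ of the objects being pushed forward. By the blow-up formula each block is equivalent to $\D^b_{\bar G}(Z)$, and
\begin{equation}\label{eq:blowup}
\D^b_G(Y')=\bigl\langle\{\B(j,u)\}_{Z,\ 1-c\le j\le-1,\ u\in\Z/3},\ \beta^*\D^b_G(Y)\bigr\rangle.
\end{equation}
The blocks over $Z$ are ordered by increasing $j$, and those with the same $j$ are mutually orthogonal. Subcategories supported over different strata are orthogonal too, so below we can modify \eqref{eq:blowup} one stratum at a time.

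We have $\omega_{Y'}^{-1}|_D\cong p^*(\omega_Y^{-1}|_Z)\otimes\Oc(c-1)$, and $\omega_Y^{-1}|_Z$ has weight $a+2b$. Hence
\begin{equation}\label{eq:rotation}
\B(j,u)\otimes\omega_{Y'}^{-1}=\B(j+c-1,\,u+b+1).
\end{equation}
\end{definition}

Let $\iota\colon Z\to Y$ be a stratum of type $(2,0)$. Then $N$ and $\Lambda^2N$ have nonzero weights, so the weight zero part of $\iota^*\iota_*F$ is $F$ for every $F\in\D^b_G(Z)_0$. Thus $\iota_*$ embeds $\D^b_G(Z)_0$ as an admissible subcategory of $\D^b_G(Y)$, which we denote by $\K_Z$. The following is a version of \cite[Theorem~4.1]{KPS18}.

\begin{proposition}\label{prop:scalar}
Suppose that all strata of $Y^\sigma$ are scalar with $c\ge2$. Let $Y'$ be the blow-up of $Y^\sigma$, and let $\K\subseteq\D^b_G(Y)$ be the sum of the subcategories $\K_Z$ over the strata with $c=2$. Then $X:=Y'/\langle\sigma\rangle$ is smooth, and $\D^b_{\bar G}(X)$ has a semiorthogonal decomposition consisting of one copy of ${}^\perp\K$ and $c-3$ copies of $\D^b_{\bar G}(Z)$ for every stratum $Z$ with $c\ge3$.
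\end{proposition}
\begin{proof}
The fixed locus of $\sigma$ on $Y'$ is the exceptional divisor, so $X$ is smooth. Let $q\colon Y'\to X$ be the quotient map. The functor $q^*\colon\D^b_{\bar G}(X)\to\D^b_G(Y')$ is fully faithful with right adjoint $(q_*-)^\sigma$, so its image is ${}^\perp\mathcal R$, where $\mathcal R$ is the kernel of this adjoint. The adjoint is exact on sheaves. A sheaf killed by it is supported on the exceptional divisors $D$, and is filtered by sheaves on them of weights $1$ and $2$. So $\mathcal R$ is generated by the objects $i_*F$, where $F\in\D^b_G(D)$ has weight $1$ or $2$. By the projective bundle formula, the objects $i_*F$ with $F$ of weight $u$ generate the same subcategory as the blocks $\B(j,u)$ for any $c$ consecutive values of $j$.

The triangle $F\to i^!i_*F\to F\otimes\Oc(D)[-1]$ gives
\begin{equation}\label{eq:vanishing}
\Hom(\B(j,u),\B(j',u'))=0\quad\text{if } u\notin\{u',u'+1\}.
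\end{equation}
We start from \eqref{eq:blowup}, with the last component split as $\langle\beta^*\K,\beta^*({}^\perp\K)\rangle$.

Let $Z$ be a stratum with $c\ge3$. Rotate $\B(1-c,0)$ and $\B(1-c,1)$. By \eqref{eq:vanishing} the block $\B(2-c,0)$ is orthogonal to $\B(1-c,2)$, so we can move it to the front and rotate it as well. By \eqref{eq:rotation} the three new blocks are $\B(0,1)$, $\B(0,2)$ and $\B(1,1)$. The blocks over $Z$ are now
\[
\{\B(j,1)\}_{2-c\le j\le1},\qquad \{\B(j,2)\}_{1-c\le j\le0},\qquad \{\B(j,0)\}_{3-c\le j\le-1}.
\]
The first two families generate the part of $\mathcal R$ supported over $Z$, and the third has $c-3$ members.

Let $Z$ be a stratum with $c=2$. For $F\in\D^b_G(Z)_0$ we have $\beta_*i_*p^*F\cong\iota_*F$. So the cone of the counit $\beta^*\iota_*F\to i_*p^*F$ is killed by $\beta_*$, and lies in the sum of the three blocks $\B(-1,u)$. Hence these blocks together with $\beta^*\K_Z$ generate the subcategory $\langle\B(-1,1),\mathcal T\rangle$, where $\mathcal T$ is generated by $\B(-1,0)$, $\B(-1,2)$ and $\B(0,0)$. This pair is semiorthogonal, since $\Hom(\B(0,0),\B(-1,1))=0$ by \eqref{eq:vanishing}. Rotating $\B(-1,1)$ turns it into $\langle\mathcal T,\B(0,2)\rangle$. This subcategory is generated by the objects $i_*F$ with $F$ of weight $0$ or $2$, so it is the part of $\mathcal R\otimes\Oc(D)$ supported over $Z$.

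Let $D_2$ be the sum of the exceptional divisors over the strata with $c=2$. We have found a semiorthogonal decomposition in which some of the components generate $\mathcal R\otimes\Oc(D_2)$, and the others are those listed in the statement. Since ${}^\perp(\mathcal R\otimes\Oc(D_2))\cong{}^\perp\mathcal R$, the claim follows from Lemma~\ref{lem:moves}.2.
\end{proof}

\begin{corollary}\label{cor:surface}
Let $C$ be an elliptic curve with a group automorphism $\sigma$ of order $3$, acting diagonally on $C^2$. Let $T$ be the quotient by $\sigma$ of the blow-up of $C^2$ in its nine fixed points. Then $T$ is a smooth rational surface, and $\D^b(T)$ and $\D^b_{\langle\sigma\rangle}(C^2)$ have full exceptional collections.
\end{corollary}
\begin{proof}
The automorphism $\sigma$ acts on $H^0(C,\Omega^1_C)$ and on $H^1(C,\Oc_C)$ by primitive cube roots of unity. So the fixed points have type $(2,0)$, and for $i=1,2$ we have
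\[
H^i(T,\Oc_T)=H^i(C^2,\Oc)^\sigma=0,\qquad H^0(T,\omega_T^{\otimes2})\subseteq H^0(C^2,\omega^{\otimes2})^\sigma=0.
\]
By Castelnuovo's criterion, which holds in every characteristic \cite{Zar58}, $T$ is rational. Hence it has a full exceptional collection \cite{Orl93}. Proposition~\ref{prop:scalar} gives $\D^b_{\langle\sigma\rangle}(C^2)=\langle\K,{}^\perp\K\rangle$ with ${}^\perp\K\cong\D^b(T)$, and $\K$ is generated by nine orthogonal exceptional objects.
\end{proof}

\subsection{General actions}\label{sec:general}

In this section we allow two distinct normal eigenvalues. One blow-up reduces this to the scalar case, but it may create strata of type $(2,0)$. For these, Proposition~\ref{prop:scalar} removes a subcategory, and we have to check that this subcategory is generated by a part of a full exceptional collection.

\begin{definition}\label{def:resolution}
Let $Z$ be a stratum with $b>0$. On the blow-up of $Z$, the fixed locus of $\sigma$ over $Z$ consists of $F_1:=\PP(N_1)$ and $F_2:=\PP(N_2)$. Their normal bundles are
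\[
\Oc(-1)\oplus N_2(1)\qquad\text{and}\qquad\Oc(-1)\oplus N_1(1),
\]
of weights $1$ and $2$ respectively. So $F_1$ and $F_2$ are scalar strata of codimensions $b+1$ and $a+1$.

Let $\tilde Y$ be obtained from $Y$ by blowing up the whole fixed locus of $\sigma$ twice in succession. Over a scalar stratum the second blow-up changes nothing. The fixed locus of $\sigma$ on $\tilde Y$ is a divisor, so
\[
R_\sigma Y:=\tilde Y/\langle\sigma\rangle
\]
is a smooth projective $\bar G$-variety birational to $Y/\langle\sigma\rangle$.
\end{definition}

\begin{example}\label{ex:linear}
Let $Y=\PP(V_1\oplus V_2)$ for nonzero vector bundles $V_1,V_2$ on a smooth projective variety $B$, with $\sigma$ acting trivially on $B$ and by distinct cube roots of unity on $V_1$ and $V_2$. Then $\tilde Y=\PP(L_1\oplus L_2)$, where $L_1,L_2$ are the tautological line bundles on $\PP(V_1)\times_B\PP(V_2)$. Thus $R_\sigma Y=\PP(L_1^{\otimes3}\oplus L_2^{\otimes3})$ is an iterated projective bundle over $B$.
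\end{example}

\begin{lemma}\label{lem:forms_descend}
For every $m$ there is a $\bar G$-equivariant injection $H^0(Y,\Omega^m_Y)^\sigma\to H^0(R_\sigma Y,\Omega^m_{R_\sigma Y})$.
\end{lemma}
\begin{proof}
An invariant form pulls back to $\tilde Y$ and descends over the locus where $\sigma$ acts freely. At a fixed point choose formal coordinates $(u,v_1,v_2,\dots)$ such that $\sigma$ multiplies $u$ by a primitive cube root of unity and fixes the $v_i$. An invariant form is a sum of terms $f(u^3,v)\,dv_I$ and $f(u^3,v)\,u^2du\wedge dv_J$. These are regular in the coordinates $(u^3,v)$ of the quotient.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Suppose that $Y^\sigma$ has no strata of type $(1,0)$ or $(2,0)$. If $\D^b_G(Y)$ and $\D^b_{\bar G}(Y^\sigma)$ have full exceptional collections, then so does $\D^b_{\bar G}(R_\sigma Y)$.
\end{theorem}
\begin{proof}
Exceptional objects are indecomposable, so $\D^b_{\bar G}(Z)$ has a full exceptional collection for every stratum $Z$. Let $Y'$ be the blow-up of the strata with $b>0$. Then $\tilde Y$ is the blow-up of $(Y')^\sigma$. The strata of $(Y')^\sigma$ are scalar of codimension at least $2$. They are equivariant projective bundles over strata of $Y^\sigma$, so they have $\bar G$-equivariant full exceptional collections.

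Let $\K\subseteq\D^b_G(Y')$ be the subcategory of Proposition~\ref{prop:scalar}. It suffices to show that ${}^\perp\K$ has a full exceptional collection. All components of \eqref{eq:blowup} have one. So by Lemma~\ref{lem:moves}.2 it is enough to modify \eqref{eq:blowup}, keeping this property, until $\K$ is generated by some of the components. The strata of $(Y')^\sigma$ of codimension $2$ lie over the strata $Z$ with $b=1$. They are $F_1$, and also $F_2$ if $a=1$.

Fix such a $Z$. The blocks over it have $-a\le j\le-1$. Rotate $\B(-a,1)$, which becomes $\B(0,0)$ by \eqref{eq:rotation}. List the blocks with equal $j$ in the order $u=0,1,2$. Then
\[
\bigl(\B(j-1,2),\ \B(j,0)\bigr),\qquad 1-a\le j\le0,
\]
are disjoint pairs of adjacent components. The subvariety $F_1$ is a divisor in $D$ with ideal sheaf $p^*N_2^\vee\otimes\Oc(-1)$. Hence for $A\in\D^b_G(Z)_j$ we get a triangle
\[
i_*\bigl(p^*(A\otimes N_2^\vee)(j-1)\bigr)\to i_*\bigl(p^*A(j)\bigr)\to\iota_*\bigl(p^*A(j)|_{F_1}\bigr),
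\]
where $\iota\colon F_1\to Y'$ is the embedding. As $A$ varies, the first term runs through $\B(j-1,2)$ and the second through $\B(j,0)$. The third term runs through a subcategory $\K_j\cong\D^b_{\bar G}(Z)$ of $\K_{F_1}$. By the projective bundle formula $\K_{F_1}=\langle\K_{1-a},\dots,\K_0\rangle$.

For $B=p^*A(j)$ the object $\iota^!i_*B$ is an extension of
\[
B|_{F_1}\otimes N_{F_1/D}[-1]\qquad\text{and}\qquad B|_{F_1}\otimes N_{F_1/D}\otimes\Oc(D)[-2].
\]
These have weights $1$ and $2$, so $\Hom(\K_j,\B(j,0))=0$. Therefore
\[
\langle\B(j-1,2),\B(j,0)\rangle=\langle\B(j,0),\K_j\rangle.
\]
After these replacements $\K_{F_1}$ is generated by components, which is all we need if $a\ge2$.

If $a=1$, the components over $Z$ are now $\B(-1,0),\B(0,0),\K_{F_1}$. In this case $F_2\cong Z$ is also a divisor in $D$, with ideal sheaf $p^*N_1^\vee\otimes\Oc(-1)$. The corresponding triangle for $A\in\D^b_G(Z)_0$ has its terms in $\B(-1,0)$, $\B(0,0)$ and $\K_{F_2}$. The same computation as above, now with weights $2$ and $1$, gives $\Hom(\K_{F_2},\B(0,0))=0$. So we may replace $\langle\B(-1,0),\B(0,0)\rangle$ by $\langle\B(0,0),\K_{F_2}\rangle$, and the claim follows.
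\end{proof}

\section{A variety with a full exceptional collection and regular forms}\label{sec:example}

\subsection{Quasilinear quadric bundles}

In this section we construct the varieties $Y_n$ and decompose their derived categories.

From now on $\operatorname{char}k=2$, the curve $E$ is the elliptic curve $y^2+y=x^3$, and $\sigma$ is its automorphism $(x,y)\mapsto(\zeta x,y)$.

\begin{definition}\label{def:coordinates}
The form $\theta:=dx$ is regular and nowhere zero on $E$, and $\sigma^*\theta=\zeta\theta$. We cover $E$ by the two $\sigma$-stable open sets $E\setminus\{\infty\}$ and $E\setminus\{x=0\}$. On the first we put $t:=x$, and on the second
\[
t:=y/x^2=x+(y/x)^2.
\]
In both charts $t$ is regular, $dt=\theta$ and $\sigma^*t=\zeta t$. So $t$ is an \'etale coordinate vanishing at the fixed points of $\sigma$.

Let $E'\to E$ be the normalization of $E$ in $k(E)^{1/2}$. Over each chart it is obtained by adjoining $s:=\sqrt t$. The curve $E'$ is elliptic, and $\sigma$ lifts uniquely to it, with $\sigma^*s=\zeta^2s$.
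\end{definition}

\begin{definition}\label{def:quadric}
For $n\ge2$ put $S:=E^n$ and $S':=(E')^n$. Let $\phi\colon S'\to S$ be the projection and $\A:=\phi_*\Oc_{S'}$. Denote by $t_i,s_i,\theta_i$ the pullbacks of $t,s,\theta$ from the $i$-th factor. Locally
\[
\A=\Oc_S[s_1,\dots,s_n]/(s_1^2-t_1,\dots,s_n^2-t_n).
\]
A change of chart adds a section of $\Oc_S$ to $s_i$, so $1,s_1,\dots,s_n$ span a subbundle $\V\subseteq\A$ of rank $n+1$. On $P:=\PP(\V)$ we have the tautological section
\[
e=z_0+z_1s_1+\dots+z_ns_n
\]
of $\A_P(1)$. Here $z_1,\dots,z_n$ are global sections of $\Oc(1)$, while $z_0$ depends on the chart. The square $e^2=z_0^2+\sum t_iz_i^2$ is a global section of $\Oc(2)$. We define
\[
Y_n:=\{e^2=0\}\subseteq P,\qquad\pi\colon Y_n\to S.
\]
The sections $z_1,\dots,z_n$ have no common zero on $Y_n$. Where $z_j\neq0$, $j\ge1$, the equation can be solved for $t_j$. So $Y_n$ is smooth of dimension $2n-1$, with \'etale coordinates
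\begin{equation}\label{eq:coordinates}
t_i\quad(1\le i\le n,\ i\neq j),\qquad z_i/z_j\quad(0\le i\le n,\ i\neq j).
\end{equation}

The divisor $\{e=0\}\subseteq P\times_SS'$ is identified with $\PP^{n-1}\times S'$ by $(z_1:\dots:z_n)$. We denote its projections by
\[
\nu\colon\PP^{n-1}\times S'\to Y_n,\qquad\rho\colon\PP^{n-1}\times S'\to S'.
\]
The morphism $\nu$ is finite, surjective and purely inseparable, so $Y_n$ is irreducible. It is also flat, because its source and target are smooth.

The group $\langle\sigma\rangle^n$ acts naturally on all these objects and fixes $e$. Thus the $i$-th copy of $\sigma$ multiplies $t_i$ and $z_i$ by $\zeta$ and fixes the other coordinates.
\end{definition}

\begin{remark}
The map $(z_1:\dots:z_n)\colon Y_n\to\PP^{n-1}$ is a family of supersingular abelian varieties of the kind introduced by Moret-Bailly \cite{MB81}. We will not use this description.
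\end{remark}

The even Clifford algebra of the quadratic form $e\mapsto e^2$ is the commutative algebra $\A$. So the following is a special case of the decomposition of \cite{Kuz08,ABB14}, and it has a short direct proof.

\begin{proposition}\label{prop:quadric}
The functors $\nu_*\rho^*$ and $\pi^*$ are fully faithful, and there is a semiorthogonal decomposition
\[
\D^b(Y_n)=\langle\nu_*\rho^*\D^b(S'),\ \pi^*\D^b(S)\otimes\Oc(1),\ \dots,\ \pi^*\D^b(S)\otimes\Oc(n-1)\rangle.
\]
The same holds equivariantly for every subgroup of $\langle\sigma\rangle^n$.
\end{proposition}
\begin{proof}
Put $\Phi_j(F):=\nu_*\rho^*F\otimes\Oc(j)$, and let $\Sp:=\Phi_0(\Oc_{S'})$, a vector bundle on $Y_n$. On $P$ we have the exact sequence
\begin{equation}\label{eq:spinor}
0\to\A_P(-1)\xrightarrow{e}\A_P\to\Sp\to0.
\end{equation}
The scheme $Y_n\times_SS'$ is the double of the divisor $\{e=0\}$, so for $F\in\D^b(S')$ there are triangles
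\begin{equation}\label{eq:triangle}
\Phi_{j-1}(F)\to\pi^*\phi_*F\otimes\Oc(j)\to\Phi_j(F).
\end{equation}

Since $Y_n$ is a divisor of relative degree $2$ in a $\PP^n$-bundle, $\pi_*\Oc=\Oc_S$ and $\pi_*\Oc(-j)=0$ for $1\le j\le n-2$. For $1\le j\le n-1$ we also have
\begin{equation}\label{eq:acyclic}
\pi_*\Phi_{-j}(F)\cong\phi_*F\otimes H^\bullet(\PP^{n-1},\Oc(-j))=0.
\end{equation}
This proves full faithfulness of $\pi^*$ and semiorthogonality.

Whether the unit of adjunction for $\Phi_0$ is an isomorphism can be checked over affine charts of $S$. Over such a chart $\D^b(S')$ is generated by $\Oc_{S'}$ as a thick subcategory, so we need to show that $\A\to\Ext^\bullet(\Sp,\Sp)$ is an isomorphism there. By \eqref{eq:triangle} and \eqref{eq:acyclic},
\[
\Ext^i(\Sp,\Sp)\cong\Ext^{i+1}(\Sp(1),\Sp)\cong\dots\cong\Ext^{i+n-1}(\Sp(n-1),\Sp).
\]
The last group vanishes for $i>0$, because $\Sp$ is locally free and the fibers of $\pi$ have dimension $n-1$. Since $\Oc_P(-1)$ is acyclic, an endomorphism of $\Sp$ lifts uniquely to the resolution \eqref{eq:spinor}. So it is given by $f_0,f_1\in\End_{\Oc_S}(\A)$ with $f_0e=ef_1$. The coefficient of $z_0$ in this equation gives $f_0=f_1$, and the coefficient of $z_i$ shows that $f_0$ commutes with $s_i$. Thus $f_0$ is multiplication by a section of $\A$, as required.

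Finally, let $K$ be left orthogonal to all the listed subcategories. By \eqref{eq:triangle}, for all $F$ and $0\le j\le n-1$ we have
\[
\Hom(\nu^*K,\rho^*F\otimes\Oc(j))=\Hom(K,\Phi_j(F))=0.
\]
The projective bundle formula gives $\nu^*K=0$, and so $K=0$ because $\nu$ is faithfully flat. The equivariant statement follows from Lemma~\ref{lem:descent}.
\end{proof}

\subsection{Invariant forms and fixed loci}

In this section we introduce the group action on $Y_4$, find invariant $3$-forms and list the fixed loci.

From now on $Y:=Y_4$ and $G:=\langle\sigma_1,\sigma_2\rangle\cong(\Z/3)^2$, where
\[
\sigma_1:=(\sigma,\sigma,1,1),\qquad\sigma_2:=(1,1,\sigma,\sigma).
\]
We put $\tau:=\sigma_1\sigma_2^{-1}$ and $\bar G:=G/\langle\tau\rangle$. On the threefold $Y_2$ we let $\sigma$ act as $(\sigma,\sigma)$.

\begin{lemma}\label{lem:equivariant_collection}
The categories $\D^b_G(Y)$ and $\D^b_{\langle\sigma\rangle}(Y_2)$ have full exceptional collections.
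\end{lemma}
\begin{proof}
Corollary~\ref{cor:surface} gives $\sigma$-equivariant full exceptional collections on $E^2$ and $(E')^2$. Their exterior squares are $G$-equivariant full exceptional collections on $E^4$ and $(E')^4$. Now apply Proposition~\ref{prop:quadric}.
\end{proof}

\begin{proposition}\label{prop:forms}
One has $\dim H^0(Y,\Omega^3_Y)^G\ge4$.
\end{proposition}
\begin{proof}
Squares have zero differential, so differentiating the equation of $Y$ gives
\[
z_1^2\theta_1+z_2^2\theta_2+z_3^2\theta_3+z_4^2\theta_4=0
\]
in $\Omega^1_Y(2)$. Let $\Theta_j$ be the wedge product of the three forms $\theta_i$ with $i\neq j$. Multiplying the relation by the two forms other than $\theta_i$ and $\theta_j$, we obtain $z_i^2\Theta_j=z_j^2\Theta_i$. Hence for $l\in\{1,2\}$ and $m\in\{3,4\}$ the forms
\[
\frac{z_lz_m}{z_j^2}\,\Theta_j\quad\text{on }\{z_j\neq0\},\qquad1\le j\le4,
\]
glue to a regular $3$-form $\eta_{lm}$ on $Y$. By \eqref{eq:coordinates} the form $\Theta_4$ is nonzero and the four functions $z_lz_m/z_4^2$ are linearly independent. So the forms $\eta_{lm}$ are linearly independent.

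In the expression $z_lz_mz_4^{-2}\,\theta_1\wedge\theta_2\wedge\theta_3$ the element $\sigma_1$ multiplies each of $z_l,\theta_1,\theta_2$ by $\zeta$ and fixes the other factors. So it fixes $\eta_{lm}$. By symmetry so does $\sigma_2$.
\end{proof}

\begin{lemma}\label{lem:fixed}
The fixed loci on $Y$ of the four subgroups of $G$ of order $3$ are as follows.
\begin{enumerate}
\item $Y^\tau$ is a disjoint union of projective lines, fixed pointwise by $G$. In the normal bundle of each line, the eigenbundles of $G$ have rank at most $2$, and the eigenbundles of every $g\in G\setminus\{1\}$ have rank at most $4$.
\item $Y^{\sigma_1}$ and $Y^{\sigma_2}$ are disjoint unions of copies of $Y_2$ and $\PP^1\times E^2$. The element $\tau$ preserves each copy and acts on it as $\sigma^{\pm1}$, trivially on the factor $\PP^1$.
\item $Y^{\sigma_1\sigma_2}$ is a disjoint union of copies of $\PP^3$. On each of them $\tau$ acts linearly, with two eigenspaces of dimension $2$.
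\end{enumerate}
Furthermore, $Y_2^\sigma$ is a disjoint union of projective lines of type $(1,1)$.
\end{lemma}
\begin{proof}
The elements $\tau$ and $\sigma_1\sigma_2$ have the same finite set of fixed points on $E^4$. All $t_i$ vanish at these points, so the reduced fibers of $Y$ over them are the spaces $\{z_0=0\}\cong\PP^3$. The element $\sigma_1\sigma_2$ acts trivially on these spaces, while $\tau$ fixes the lines $\{z_3=z_4=0\}$ and $\{z_1=z_2=0\}$.

Let $\chi_1,\chi_2$ be the characters by which $G$ scales $t_1,t_3$. At a point of the first line with $z_1\neq0$, normal coordinates and their characters are as follows.
\[
\begin{array}{c|c|c|c}
t_2 & z_0/z_1 & t_3,\ t_4 & z_3/z_1,\ z_4/z_1\\ \hline
\chi_1 & \chi_1^{-1} & \chi_2 & \chi_2\chi_1^{-1}
\end{array}
\]
The weights of $\sigma_1$, $\sigma_2$, $\sigma_1\sigma_2$ and $\tau$ are therefore
\[
(1,2,0,0,2,2),\quad(0,0,1,1,1,1),\quad(1,2,1,1,0,0),\quad(1,2,2,2,1,1).
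\]
The second line is symmetric. This proves the first and the third claims.

The fixed locus of $\sigma_1$ on $E^4$ consists of nine copies of $E^2$, on which $t_1=t_2=0$. Over each copy, $\V$ is the sum of the eigenbundles $\langle1,s_3,s_4\rangle$ and $\langle s_1,s_2\rangle$. The projectivization of the first meets $Y$ in $Y_2$. The projectivization of the second is $\PP^1\times E^2$ and is contained in $Y$. The case of $\sigma_2$ is symmetric.

Finally, $Y_2^\sigma$ consists of the lines $\{z_0=0\}$ over the fixed points of $E^2$. The normal coordinates $t_2$ and $z_0/z_1$ have weights $1$ and $2$.
\end{proof}

\subsection{Resolution of the quotient}

In this section we resolve $Y/G$ in two steps and prove the main theorem. Put
\[
X_1:=R_\tau Y,\qquad X:=R_\gamma X_1,
\]
where $\gamma$ is a generator of $\bar G\cong\Z/3$.

\begin{proposition}\label{prop:second_step}
Every component of $X_1^\gamma$ has dimension at most $4$ and has a full exceptional collection.
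\end{proposition}
\begin{proof}
Let $\tilde Y\to Y'\to Y$ be the two blow-ups of the fixed locus of $\tau$, so that $X_1=\tilde Y/\langle\tau\rangle$. The smooth scheme $X_1^\gamma$ is the union of the images of the loci $\tilde Y^g$ with $g\in G\setminus\langle\tau\rangle$. So each of its components is the image of a component $F$ of some $\tilde Y^g$. The description below shows that $F$ is $\tau$-stable. Since taking invariants is exact, the image of $F$ is then isomorphic to $F/\langle\tau\rangle$.

On the blow-up of a smooth $g$-stable center $Z$, the fixed locus of $g$ has two parts. One is the proper transform of the old fixed locus, which is its blow-up along $Z^g$. The other consists of the projectivized eigenbundles of $g$ on $N_Z|_{Z^g}$ with eigenvalues different from $1$. Applying this twice we find three possibilities for $F$.

1. $F$ is the proper transform of a component $W$ of $Y^g$. Then $F/\langle\tau\rangle=R_\tau W$, and $W$ is one of the threefolds $Y_2$, $\PP^1\times E^2$, $\PP^3$ of Lemma~\ref{lem:fixed}. For $W=Y_2$ the fixed locus consists of lines of type $(1,1)$, so $R_\tau W$ has a full exceptional collection by Lemma~\ref{lem:equivariant_collection} and Theorem~\ref{thm:cyclic}. For $W=\PP^1\times E^2$ we have $R_\tau W=\PP^1\times T$, with $T$ as in Corollary~\ref{cor:surface}. For $W=\PP^3$ the variety $R_\tau W$ is a $\PP^1$-bundle over $\PP^1\times\PP^1$ by Example~\ref{ex:linear}. Both have full exceptional collections.

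2. $F$ is the proper transform of $\PP(V)\subseteq Y'$. Here $V$ is an eigenbundle of $g$ on the normal bundle $N$ of a line $L\subseteq Y^\tau$, and $\tau$ acts nontrivially on $\PP(V)$. Then $\dim F=\rk V\le4$ by Lemma~\ref{lem:fixed}.1. The element $\tau$ has exactly two eigenvalues on $V$, so $F/\langle\tau\rangle=R_\tau\PP(V)$ is an iterated projective bundle over $L$ by Example~\ref{ex:linear}.

3. $F$ lies in the exceptional divisor of $\tilde Y\to Y'$, on which $\tau$ acts trivially. Since $g$ and $\tau$ generate $G$, it is a projective bundle over a component of $(Y')^G$. Such a component has the form $\PP(N_\chi)$ for an eigenbundle $N_\chi\subseteq N$ of $G$ on a line $L$, so it has dimension at most $2$. By Definition~\ref{def:resolution}, $F$ is the projectivization of a $G$-eigenbundle in $\Oc(-1)\oplus N_u(1)$, where $N_u\subseteq N$ is an eigenbundle of $\tau$. By Lemma~\ref{lem:fixed}.1 this $G$-eigenbundle has rank at most $3$. Thus $\dim F\le4$, and $F/\langle\tau\rangle=F$ is an iterated projective bundle over $L$.

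In the last two cases a full exceptional collection exists by the projective bundle formula.
\end{proof}

\begin{theorem}\label{thm:main}
The variety $X$ is smooth and projective of dimension $7$, and the following holds:
\begin{enumerate}
\item $\D^b(X)$ has a full exceptional collection,
\item $\dim H^0(X,\Omega^3_X)\ge4$,
\item there is a dominant purely inseparable rational map $\PP^7\dashrightarrow X$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Definition~\ref{def:resolution}, $X$ is smooth, projective and birational to $Y/G$.

1. The category $\D^b_G(Y)$ has a full exceptional collection by Lemma~\ref{lem:equivariant_collection}. The locus $Y^\tau$ has codimension $6$ and consists of lines with trivial $\bar G$-action. Theorem~\ref{thm:cyclic} gives a full exceptional collection in $\D^b_{\bar G}(X_1)$. By Proposition~\ref{prop:second_step} the components of $X_1^\gamma$ have codimension at least $3$ and have full exceptional collections. So Theorem~\ref{thm:cyclic} applies once more and gives a full exceptional collection in $\D^b(X)$.

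2. Applying Lemma~\ref{lem:forms_descend} twice, we get injections
\[
H^0(Y,\Omega^3_Y)^G\to H^0(X_1,\Omega^3_{X_1})^{\bar G}\to H^0(X,\Omega^3_X).
\]
The claim follows from Proposition~\ref{prop:forms}.

3. The morphism $\nu$ makes $k(\PP^3\times S')^G$ a finite purely inseparable extension of $k(X)=k(Y)^G$. The functions $z_is_i/(z_4s_4)$, $i=1,2,3$, are $G$-invariant and generate $k(\PP^3\times S')$ over $k(S')$. So $k(\PP^3\times S')^G$ is purely transcendental over $k(S')^G$. The latter field is rational, because $S'/G$ is a product of two rational surfaces by Corollary~\ref{cor:surface}.
\end{proof}

\begin{corollary}\label{cor:main}
For every $d\ge7$ the variety $X_d:=X\times\PP^{d-7}$ has a full exceptional collection and is not separably rationally connected. It has $h^{3,0}\neq0$, and its Hochschild--Kostant--Rosenberg spectral sequence
\[
H^q(X_d,\Omega^p_{X_d})\Longrightarrow\HH_{p-q}(X_d)
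\]
does not degenerate.
\end{corollary}
\begin{proof}
The collection exists by Theorem~\ref{thm:main} and the projective bundle formula, and the $3$-forms of $X$ pull back injectively to $X_d$. A smooth projective separably rationally connected variety has no nonzero regular forms of positive degree \cite[Corollary~IV.3.8]{Kol96}. Hochschild homology is additive in semiorthogonal decompositions \cite{Kel98}, so $\HH_3(X_d)=0$. Hence no nonzero element of $H^0(X_d,\Omega^3_{X_d})$ survives in the spectral sequence.
\end{proof}

\end{document}
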